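\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}[1]{\operatorname{Sym}\left(#1\right)}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\bp}{\operatorname{bp}}
\newcommand{\Nar}{\operatorname{Nar}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Counting partitions and permutations of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count set partitions of any genus by their numbers of elements and
blocks, and permutations of any genus by their numbers of elements, cycles
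and back points. For partitions the answer is a single sum of products of
Stirling and Narayana numbers, and it obeys a recurrence of Harer--Zagier
type. All generating functions arise by applying three commuting
differential operators to the Narayana generating function. The symmetry of
this formula extends to every genus the theorem conjectured by Yip and
proved by Cori and Hetyei in genus one: the generating functions of
partitions and of permutations of genus $g$ come from one polynomial, by
exchanging two of its variables. We also prove the conjectures of Coquereaux
and Zuber on the generating functions of the genus dependent Stirling and
Bell numbers, including their formula for genus three.
\end{abstract}

\maketitle

\section*{Introduction}

A set partition becomes a permutation when each block is written as an
increasing cycle, and so it acquires a genus. In genus zero, partitions and
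permutations both reduce to the noncrossing partitions of
G.~Kreweras~\cite{Kreweras}, and the Narayana numbers count them. For
permutations the counting problem has long been solved in every genus,
through the work of D.~M.~Jackson~\cite{Jackson},
N.~M.~Adrianov~\cite{Adrianov}, and A.~Goupil and G.~Schaeffer~\cite{GS}.
For matchings it was solved by J.~Harer and D.~Zagier~\cite{HZ}.

Partitions have been counted one genus at a time. M.~Yip~\cite{Yip}
conjectured, and R.~Cori and G.~Hetyei~\cite{CH1} proved, that the
generating functions of genus one partitions and genus one permutations
differ only by a monomial factor. The same paper counts genus one
permutations by their back points. In~\cite{CH2}, Cori and Hetyei showed
that the generating function of partitions is algebraic for each genus, and
found it in genus two with the help of a computer search.
J.-B.~Zuber~\cite{Zuber} refined the results in genus one and two by block
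sizes; see also A.~Hock~\cite{Hock}. From extensive tables, R.~Coquereaux
and Zuber~\cite{CZ} conjectured a formula for genus three and the shape of
the formula for every genus. They also noted that the coincidence found by
Yip fails from genus two on. The general enumeration of partitions by genus
is described as open in the recent paper~\cite{KK}.

In this paper we extend the enumerative results of~\cite{CH1} to all
genera. We show that the number of genus $g$ partitions of $n$ elements into
$k$ blocks is
$$
\sum_{m=n-2g}^{n} S(n,m)\,\frac1m\binom mk\binom m{k-1}\,
s(m+1-k,\;n+1-k-2g),
$$
where $s$ and $S$ denote the signed Stirling numbers of the first kind and
the Stirling numbers of the second kind. We give a similar formula for
permutations with any number of back points. We also find the form in which
Yip's coincidence survives. For each $g\geq1$ there is a homogeneous
polynomial $R_g$ of degree $4g-4$ such that the generating functions of
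partitions and of permutations of genus $g$ are, respectively,
$$
\frac{x^{2g+2}y^2\,R_g(xy,x,1)}{\delta^{(6g-1)/2}}
\quad\mbox{and}\quad
\frac{x^{2g+1}y\,R_g(1,x,xy)}{\delta^{(6g-1)/2}},
$$
where $\delta=1-2(1+y)x+x^2(1-y)^2$. For $g=1$ the polynomial is constant,
and this is the theorem of Cori and Hetyei.

Our tools are classical. We recognize the counting problem in the Casimir
elements of $\mathfrak{gl}_N$, whose eigenvalues were found by
A.~M.~Perelomov and V.~S.~Popov~\cite{PP}, and we sum these eigenvalues with
the Cauchy identity. The summation is close to a calculation of A.~Lascoux
and J.-Y.~Thibon~\cite{LT}, and to the computation of moments of the
Charlier and Meixner ensembles in~\cite{Ledoux,CCO}. P.~\'Sniady~\cite{Sniady}
observed that the genus of set partitions governs the powers of a
Jucys--Murphy element. Through this observation, the partition case of our
Theorem~\ref{thm:egf} is closely related to the formula of I.~P.~Goulden and
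Jackson~\cite{GJ} for star factorizations.

Section~\ref{sec:genus} fixes the terminology. In Section~\ref{sec:egf} we
compute an exponential generating function covering all genera at once, and
in Section~\ref{sec:op} we put it into a symmetric form. We use this form in
Section~\ref{sec:all} to prove the extension of Yip's conjecture and the
conjectures from~\cite{CZ} on generating functions. Formulas, a recurrence
and asymptotics for the coefficients follow in Section~\ref{sec:coef}.
Section~\ref{sec:concl} describes what remains open.

\section{On the genus and the back points of a permutation}
\label{sec:genus}

\subsection{Genus and back points}
Let $\zeta_n=(1,2,\ldots,n)$. Products of permutations are read from right
to left, and $z(\alpha)$ is the number of cycles of $\alpha$. For
$\alpha\in\Sym n$ we put $\bar\alpha=\alpha^{-1}\zeta_n$.

\begin{definition}
The {\em genus} $g(\alpha)$ of $\alpha\in\Sym n$ is defined by
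$$n+1-2g(\alpha)=z(\alpha)+z(\bar\alpha).$$
A point $i$ is an {\em excedance} of $\alpha$ if $\alpha(i)>i$. It is a
{\em back point} if $\alpha(i)<i$ and $\alpha(i)$ is not the least element
of its cycle.
\end{definition}

The genus is a nonnegative integer. Partitions are identified with the
permutations that have no back point. We write $\exc(\alpha)$ and
$\bp(\alpha)$ for the numbers of excedances and of back points. In each
cycle exactly one point is of neither kind, so
\begin{equation}
\label{eq:bp}
z(\alpha)+\bp(\alpha)=n-\exc(\alpha).
\end{equation}
The next statement is \cite[Lemma 1.5]{CH1}, a variant of a lemma of
G.~Chapuy~\cite{Chapuy}.

\begin{lemma}
\label{lem:bp}
We have $\exc(\alpha)+\exc(\bar\alpha)=n-1$ and
$\bp(\alpha)+\bp(\bar\alpha)=2g(\alpha)$.
\end{lemma}
\begin{proof}
For $j<n$, the point $\bar\alpha(j)=\alpha^{-1}(j+1)$ is an excedance of
$\alpha$ exactly when $j$ is not an excedance of $\bar\alpha$. Moreover,
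$\alpha^{-1}(1)$ is not an excedance of $\alpha$, and $n$ is not one of
$\bar\alpha$. This gives the first equation, and the second follows from
\eqref{eq:bp}.
\end{proof}

\subsection{The generating functions}
Let $p_j^{(g)}(n,k)$ be the number of permutations in $\Sym n$ of genus $g$
with $k$ cycles and $j$ back points, and let
$p_*^{(g)}(n,k)=\sum_jp_j^{(g)}(n,k)$. Partitions are counted by
$p_0^{(g)}(n,k)$. We put
$$P_j^{(g)}(x,y)=\sum_{n,k\geq1}p_j^{(g)}(n,k)x^ny^k$$
and define $P_*^{(g)}$ in the same way. All these numbers are recorded by
the polynomials
$$
F_n=\sum_{\alpha\in\Sym n}
y^{z(\alpha)}v^{z(\bar\alpha)}a^{\bp(\alpha)}b^{\bp(\bar\alpha)}.
$$
Indeed, by Lemma~\ref{lem:bp}, $F_n$ is homogeneous of degree $n+1$ and
\begin{equation}
\label{eq:coef}
p_j^{(g)}(n,k)=[y^kv^{n+1-k-2g}a^jb^{2g-j}]\,F_n.
\end{equation}
Setting $a=0$, $b=1$ counts partitions, and setting $a=b=1$ counts all
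permutations.

We write $\Nar(m,i)=\frac1m\binom mi\binom m{i-1}$ for the Narayana numbers.
For $m=i+j-1$ we have
\begin{equation}
\label{eq:nar}
\Nar(m,i)=\binom{i+j-2}{i-1}\frac{m!}{i!\,j!}.
\end{equation}
In homogeneous form, their well-known generating function is
\begin{equation}
\label{eq:nargf}
\sum_{i,j\geq1}\Nar(i+j-1,i)\frac{y^iv^j}{u^{i+j-1}}
=\frac{u-y-v-\sqrt\Delta}{2},
\end{equation}
where
$$\Delta=u^2+v^2+y^2-2uv-2uy-2vy$$
and $\sqrt\Delta=u-y-v-\cdots$ is expanded in powers of $1/u$. The symmetry
of $\Delta$ in its three variables will be essential.

\section{Counting permutations of all genera at once}
\label{sec:egf}

Let $(y|a)_i=y(y-a)\cdots(y-(i-1)a)$, and let
$$
E(t)=\frac{e^{bt}-e^{at}}{be^{at}-ae^{bt}}
=t+(a+b)\frac{t^2}{2!}+(a^2+4ab+b^2)\frac{t^3}{3!}+\cdots
$$
be the exponential generating function of the Eulerian polynomials. The
coefficient of $t^n/n!$ counts the orderings of $n$ elements, with $a$
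marking descents and $b$ marking ascents. It is homogeneous of degree $n-1$.

\begin{theorem}
\label{thm:egf}
The polynomials $F_n$ satisfy
$$
\sum_{n\geq1}F_n\frac{t^n}{n!}
=\sum_{i,j\geq1}\binom{i+j-2}{i-1}
\frac{(y|a)_i}{i!}\,\frac{(v|b)_j}{j!}\,E(t)^{i+j-1}.
$$
\end{theorem}

For $a=b=1$ we have $E(t)=t/(1-t)$, and the theorem reduces to Jackson's
formula~\cite{Jackson} for factorizations of a long cycle into two factors.

We will obtain Theorem~\ref{thm:egf} by combining the three lemmas below.
Throughout this section $M$ and $N$ are positive integers, $0<\xi<1/4$, and
\begin{equation}
\label{eq:spec}
a=\frac{\xi}{1-\xi},\qquad b=1+a=\frac1{1-\xi},\qquad y=aM,\qquad v=bN.
\end{equation}
By \eqref{eq:bp} and Lemma~\ref{lem:bp}, we then have $F_n=b\,\Phi_n$, where
$$
\Phi_n=\sum_{\alpha\in\Sym n}
M^{z(\alpha)}N^{z(\bar\alpha)}a^{n-\exc(\alpha)}b^{\exc(\alpha)}.
$$
We use standard facts on the Schur functions $s_\lambda$, for which
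see~\cite[Chapter I]{Macdonald}. Let $V_\lambda$ be the irreducible
polynomial representation of $GL_N$ with highest weight $\lambda$, taken to
be zero if $\lambda$ has more than $N$ rows. Let $\chi_\lambda$ be its
character and $\rho_\lambda$ the action of $\mathfrak{gl}_N$ on it. With
$e_{cd}$ denoting the matrix units, the Casimir elements act by
$$
C_n(\lambda)=\sum_{c_1,\ldots,c_n=1}^N
\rho_\lambda(e_{c_nc_1})\rho_\lambda(e_{c_1c_2})\cdots
\rho_\lambda(e_{c_{n-1}c_n}).
$$

\begin{lemma}
\label{lem:wick}
For $n\geq1$ we have
$$\Phi_n=(1-\xi)^{MN}\sum_\lambda\xi^{|\lambda|}s_\lambda(1^M)\tr C_n(\lambda).$$
\end{lemma}
\begin{proof}
Let $Y_1,\ldots,Y_n$ be $N\times N$ matrices and let
$H=(1+t_1Y_1)\cdots(1+t_nY_n)$, with all $t_r$ small. The coefficient of
$t_1\cdots t_n$ in $\chi_\lambda(H)$ is
$\tr(\rho_\lambda(Y_1)\cdots\rho_\lambda(Y_n))$. The Cauchy identity gives
\begin{align*}
(1-\xi)^{MN}\sum_\lambda\xi^{|\lambda|}s_\lambda(1^M)\chi_\lambda(H)
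&=\det(1-a(H-1))^{-M}\\
&=\exp\Bigl(M\sum_{m\geq1}\frac{a^m}{m}\tr(H-1)^m\Bigr).
\end{align*}
The matrix $H-1$ is the sum of the products of the $t_rY_r$ along all
nonempty increasing lists of indices. Hence, for a nonempty set $B$ of
indices, the coefficient of $\prod_{r\in B}t_r$ in $\frac1m\tr(H-1)^m$ is a
sum over the cyclic permutations of $B$ that are cut into $m$ increasing
lists. A cycle may be cut after an excedance, and it must be cut after every
other point. As each cut has weight $a$, an excedance contributes $1+a=b$
and any other point contributes $a$. The coefficient of $t_1\cdots t_n$ in
the exponential is therefore
$$
\sum_{\alpha\in\Sym n}M^{z(\alpha)}a^{n-\exc(\alpha)}b^{\exc(\alpha)}
\prod_{(r,\alpha(r),\ldots)}\tr(Y_rY_{\alpha(r)}\cdots),
$$
where the product runs over the cycles of $\alpha$.

Now take $Y_r=e_{c_{r-1}c_r}$, with the indices of $c$ read modulo $n$. The
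product of traces is $1$ if $c_r=c_{\alpha(r)-1}$ for all $r$, and $0$
otherwise. This condition says that $c$ is constant on the cycles of
$\bar\alpha$. Summing over $c_1,\ldots,c_n$ thus gives the factor
$N^{z(\bar\alpha)}$.
\end{proof}

We write $\mu\nearrow\lambda$ if the diagram of $\lambda$ is obtained from
that of $\mu$ by adding one box. If this box lies in row $i$, its content is
$\ct(\lambda/\mu)=\lambda_i-i$. The next lemma is the Perelomov--Popov
formula~\cite{PP}, and we include its short proof.

\begin{lemma}
\label{lem:pp}
For $n\geq1$ and every $\lambda$ we have
$$\tr C_n(\lambda)=\sum_{\mu:\,\mu\nearrow\lambda}s_\mu(1^N)\,(N+\ct(\lambda/\mu))^n.$$
\end{lemma}
\begin{proof}
If $\lambda$ has more than $N$ rows, then every term on the right vanishes,
since $s_\mu(1^N)\neq0$ forces $\ct(\lambda/\mu)=-N$.

Otherwise let $V^*$ be the dual of the defining representation, on which
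$e_{cd}$ acts by the matrix $-e_{dc}$. Consider the operator
$X=\sum_{c,d}e_{cd}\otimes\rho_\lambda(e_{cd})$ on $V^*\otimes V_\lambda$.
Then $\tr X^n=\tr C_n(\lambda)$. The quadratic Casimir element $C_2$ acts on
the tensor product as $C_2\otimes1+1\otimes C_2-2X$. On the irreducible
representation of highest weight $\nu$ it is the scalar
$\sum_i\nu_i(\nu_i+N+1-2i)$, which equals $N$ for $V^*$.

The components of $V^*\otimes V_\lambda$ have multiplicity one, and their
highest weights are the weakly decreasing sequences obtained by subtracting
$1$ from some $\lambda_i$. Comparing the scalars shows that $X$ acts on such
a component by $N+\lambda_i-i$. The only weight that may fail to be a
partition occurs for $i=N$ and $\lambda_N=0$, and there the eigenvalue is
zero.
\end{proof}

\begin{lemma}
\label{lem:res}
For $\tau\neq1$ close to $1$, the sum
$$
T(\tau)=(1-\xi)^{MN}\sum_{\mu\nearrow\lambda}
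\xi^{|\lambda|}s_\lambda(1^M)s_\mu(1^N)\,\tau^{N+\ct(\lambda/\mu)}
$$
is given by
$$
T(\tau)=\frac{\tau}{\tau-1}\operatorname*{Res}_{w=\xi}
\Bigl(1+\frac{\xi(\tau-1)}{\tau(w-\xi)}\Bigr)^M
\Bigl(1+\frac{\tau-1}{1-\tau w}\Bigr)^N.
$$
Furthermore $T(1)=M\xi$.
\end{lemma}
\begin{proof}
Let $x_1,\ldots,x_M$ be distinct numbers of absolute value less than $1/4$.
Put $A_\mu=\det(x_r^{\mu_i+M-i})$, so that
$s_\mu(x_1,\ldots,x_M)=A_\mu/A_\emptyset$. Let $\Theta_r$ be the
substitution of $\tau x_r$ for $x_r$. Expanding the determinant, we find
$$
\sum_{r=1}^Mx_r\Theta_rA_\mu
=\tau^{M-1}\sum_{\lambda:\,\mu\nearrow\lambda}\tau^{\ct(\lambda/\mu)}A_\lambda,
$$
where $\mu$ and $\lambda$ have at most $M$ rows. Multiply by $s_\mu(1^N)$
and sum over $\mu$. By the Cauchy identity,
$\sum_\mu s_\mu(1^N)A_\mu=A_\emptyset\Pi$ with $\Pi=\prod_r(1-x_r)^{-N}$.
Hence
\begin{multline*}
\frac1\Pi\sum_{\mu\nearrow\lambda}
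s_\lambda(x_1,\ldots,x_M)s_\mu(1^N)\tau^{\ct(\lambda/\mu)}\\
=\tau^{1-M}\sum_{r=1}^Mx_r\Bigl(\frac{1-x_r}{1-\tau x_r}\Bigr)^N
\prod_{q\neq r}\frac{\tau x_r-x_q}{x_r-x_q}.
\end{multline*}
For $\tau=1$ the right hand side is $x_1+\cdots+x_M$. For $\tau\neq1$ it is
$$
\frac{\tau^{1-M}}{\tau-1}\cdot\frac1{2\pi\mathrm i}\oint_{|w|=1/2}
\Bigl(\frac{1-w}{1-\tau w}\Bigr)^N\prod_{q=1}^M\frac{\tau w-x_q}{w-x_q}\,dw.
$$
Let all the $x_r$ tend to $\xi$ and multiply by $\tau^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:egf}]
Assume first \eqref{eq:spec}, and put $\tau=e^t$ with $t$ small. All our
sums converge absolutely, so Lemmas~\ref{lem:wick} and~\ref{lem:pp} give
$$\sum_{n\geq1}\Phi_n\frac{t^n}{n!}=T(\tau)-T(1).$$
Expand the two powers in Lemma~\ref{lem:res} by the binomial theorem, with
summation indices $i$ and $j$. The terms with $i=0$ have no residue. The
terms with $j=0$ contribute $M\xi=T(1)$. For $i,j\geq1$ we have
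$$
\operatorname*{Res}_{w=\xi}\frac1{(w-\xi)^i(1-\tau w)^j}
=\binom{i+j-2}{i-1}\frac{\tau^{i-1}}{(1-\tau\xi)^{i+j-1}}.
$$
Consequently
$$
\sum_{n\geq1}\Phi_n\frac{t^n}{n!}
=\sum_{i,j\geq1}\binom{i+j-2}{i-1}\binom Mi\binom Nj\,\xi^i
\Bigl(\frac{\tau-1}{1-\tau\xi}\Bigr)^{i+j-1}.
$$
Here $\xi=a/b$ and $(\tau-1)/(1-\tau\xi)=bE(t)$. Also
$a^i\binom Mi=(y|a)_i/i!$ and $b^j\binom Nj=(v|b)_j/j!$. Multiplying by $b$
proves the theorem for the values \eqref{eq:spec}.

On both sides of the theorem the coefficient of $t^n$ is a homogeneous
polynomial of degree $n+1$ in $y,v,a,b$. The points \eqref{eq:spec} are
Zariski dense in the hyperplane $b-a=1$. The two polynomials therefore agree
on this hyperplane, and by homogeneity they are equal.
\end{proof}

\section{A symmetric form of the generating function}
\label{sec:op}

The terms of odd degree in $a$ and $b$ cancel in Theorem~\ref{thm:egf},
although this is not visible. A formula that makes it visible will also
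reveal a symmetry. Consider the mutually inverse odd power series
$$
\phi_\eps(w)=\frac1\eps\log\frac{1+\eps w/2}{1-\eps w/2}
=w+\frac{\eps^2w^3}{12}+\cdots,
\qquad
\psi_\eps(t)=\frac2\eps\tanh\frac{\eps t}2.
$$

\begin{definition}
For a variable $x$ we define the operators $U_x(\eps)$ and $U_x^{[h]}$ by
$$
U_x(\eps)=\sum_{r\geq0}\frac{x^r}{r!}
\bigl(\phi_\eps(\partial_x)-\partial_x\bigr)^r
=\sum_{h\geq0}\eps^{2h}U_x^{[h]}.
$$
\end{definition}

Thus $U_x^{[0]}$ is the identity. For $h\geq1$, the operator $U_x^{[h]}$ is
a linear combination of the $x^r\partial_x^{2h+r}$ with $1\leq r\leq h$, and
its term of highest order is $x^h\partial_x^{3h}/(12^hh!)$. In the language
of~\cite{Roman}, $U_x(\eps)$ is the umbral operator of the Mittag-Leffler
polynomials. It has the following standard properties.

\begin{lemma}
\label{lem:U}
We have $U_x(\eps)e^{xw}=e^{x\phi_\eps(w)}$ and
\begin{equation}
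\label{eq:comm}
x\,U_x(\eps)=U_x(\eps)\Bigl(x-\frac{\eps^2}4x\partial_x^2\Bigr).
\end{equation}
For every exponent $\gamma$ we have
\begin{equation}
\label{eq:power}
U_x(\eps)x^\gamma=\sum_{d\geq0}(\gamma-1)(\gamma-2)\cdots(\gamma-d)\,
x^{\gamma-d}\,[t^d]\Bigl(\frac t{\psi_\eps(t)}\Bigr)^\gamma.
\end{equation}
\end{lemma}
\begin{proof}
The first equation is immediate from the definition. It suffices to test
\eqref{eq:comm} on $e^{xw}$. There the operator in parentheses acts as
$(1-\eps^2w^2/4)\partial_w$, and $\phi_\eps'(w)=1/(1-\eps^2w^2/4)$.

On both sides of \eqref{eq:power} the coefficient of $x^{\gamma-d}$ is a
polynomial in $\gamma$, so we may take $\gamma$ to be an integer larger than
$d$. On the left this coefficient is then
$\frac{\gamma!}{(\gamma-d)!}[w^\gamma]\phi_\eps(w)^{\gamma-d}$, and Lagrange
inversion turns it into the coefficient on the right.
\end{proof}

\begin{theorem}
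\label{thm:op}
As formal power series in $1/u$,
$$
\sum_{n\geq1}\frac{F_n}{u^n}
=U_y(a)\,U_v(b)\,U_u(b-a)\;\frac{u-y-v-\sqrt\Delta}2.
$$
\end{theorem}
\begin{proof}
For power series $f=\sum f_iw^i$ and $f^*=\sum f^*_jw^j$, let
$$\Lambda(f,f^*;E)=\sum_{i,j\geq1}\binom{i+j-2}{i-1}f_if^*_jE^{i+j-1}.$$
We claim that
\begin{equation}
\label{eq:mob}
\Lambda\Bigl(f\Bigl(\frac w{1+cw}\Bigr),f^*;E\Bigr)
=\Lambda\Bigl(f,f^*;\frac E{1+cE}\Bigr).
\end{equation}
By linearity we may take $f=w^i$ and $f^*=w^j$ with $i,j\geq1$. Comparing
the coefficients of $(-c)^d$ then reduces the claim to
$$
\binom{i+j+d-2}{i+d-1}\binom{i+d-1}d=\binom{i+j-2}{i-1}\binom{i+j+d-2}d,
$$
which is clear. The same rule holds in the second argument.

The right hand side of Theorem~\ref{thm:egf} is
$\Lambda((1+aw)^{y/a},(1+bw)^{v/b};E(t))$. Direct calculation shows that
$$
\frac{\log(1+aw)}a=\phi_a\Bigl(\frac w{1+aw/2}\Bigr)
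\quad\mbox{and}\quad
\frac{E(t)}{1+(a+b)E(t)/2}=\psi_{b-a}(t).
$$
We apply \eqref{eq:mob} in both arguments and then use Lemma~\ref{lem:U} and
\eqref{eq:nar}. With $m=i+j-1$ this gives
\begin{align*}
\sum_{n\geq1}F_n\frac{t^n}{n!}
&=\Lambda\bigl(e^{y\phi_a(w)},e^{v\phi_b(w)};\psi_{b-a}(t)\bigr)\\
&=\sum_{i,j\geq1}\Nar(m,i)\,\bigl(U_y(a)y^i\bigr)\bigl(U_v(b)v^j\bigr)
\frac{\psi_{b-a}(t)^m}{m!}.
\end{align*}
Now replace $t^n/n!$ by $u^{-n}$. Only even values of $d$ contribute to
\eqref{eq:power}, so its case $\gamma=-m$ shows that $\psi_\eps(t)^m/m!$ is
replaced by $U_u(\eps)u^{-m}$. The theorem follows from \eqref{eq:nargf}.
\end{proof}

We now isolate the part of genus $g\geq1$. By \eqref{eq:coef}, it is the
part of degree $2g$ in $a$ and $b$.

\begin{proposition}
\label{prop:Q}
For $g\geq1$ there is a polynomial $Q_g(y,v,u;\eps_1,\eps_2,\eps_3)$,
homogeneous of degree $4g-3$ in $y,v,u$, such that
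\begin{equation}
\label{eq:Q}
-\frac12\sum_{h_1+h_2+h_3=g}\eps_1^{2h_1}\eps_2^{2h_2}\eps_3^{2h_3}\,
U_y^{[h_1]}U_v^{[h_2]}U_u^{[h_3]}\sqrt\Delta
=\frac{yvu\,Q_g}{\Delta^{(6g-1)/2}}.
\end{equation}
It is invariant under all permutations of the three pairs $(y,\eps_1)$,
$(v,\eps_2)$, $(u,\eps_3)$. For $(\eps_1,\eps_2,\eps_3)=(a,b,b-a)$, the
expression \eqref{eq:Q} is the part of genus $g$ of $\sum_nF_nu^{-n}$.
\end{proposition}
\begin{proof}
Each term on the left involves at most $3g$ differentiations and is
homogeneous of degree $1-2g$ in $y,v,u$. The left hand side is therefore
$K\Delta^{1/2-3g}$, where $K$ is a polynomial, homogeneous of degree $4g$ in
these variables. This polynomial does not depend on the choice of the square
root. Since $\Delta$ is symmetric and the three operators commute, $K$ has
the stated invariance.

To see that $yvu$ divides $K$, consider a term in which, say, $h_3\geq1$.
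The operator $U_u^{[h_3]}$ has $u$ as a left factor and $\partial_u^2$ as a
right factor, and
\begin{equation}
\label{eq:second}
\partial_u^2\sqrt\Delta=-4yv\,\Delta^{-3/2}.
\end{equation}
So the numerator of $U_u^{[h_3]}\sqrt\Delta$ is divisible by $yvu$. This
property is preserved by $U_y^{[h_1]}$, which commutes with $u$ and $v$ and
is either the identity or has $y$ as a left factor. The same holds for
$U_v^{[h_2]}$.

The last statement follows from Theorem~\ref{thm:op}, because $U^{[h]}$
annihilates $u-y-v$ for $h\geq1$.
\end{proof}

\section{Generating functions in a fixed genus}
\label{sec:all}

Recall that $\delta=1-2(1+y)x+x^2(1-y)^2$. The following theorem is our
extension of the main results of~\cite{CH1}.

\begin{theorem}
\label{thm:main}
For every $g\geq1$ there is a homogeneous polynomial $R_g(y,v,u)$ of degree
$4g-4$, with integer coefficients and symmetric in $v$ and $u$, such that
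$$
P_0^{(g)}(x,y)=\frac{x^{2g+2}y^2\,R_g(xy,x,1)}{\delta^{(6g-1)/2}}
\quad\mbox{and}\quad
P_*^{(g)}(x,y)=\frac{x^{2g+1}y\,R_g(1,x,xy)}{\delta^{(6g-1)/2}}.
$$
More precisely, $yR_g(y,v,u)=Q_g(y,v,u;0,1,1)$, and the permutations of
genus $g$ are counted according to their back points by
\begin{equation}
\label{eq:Pj}
\sum_{j=0}^{2g}P_j^{(g)}(x,y)\,a^jb^{2g-j}
=\frac{x^{2g+1}y\;Q_g(xy,x,1;a,b,b-a)}{\delta^{(6g-1)/2}}.
\end{equation}
\end{theorem}
\begin{proof}
Substitute $v=1$ and $u=1/x$ in Proposition~\ref{prop:Q}. Then
$\sqrt\Delta=\sqrt\delta/x$, and the homogeneity of $Q_g$ gives
\eqref{eq:Pj}.

Take $a=0$ and $b=1$. A partition of positive genus has at least two blocks,
so $y^2$ divides $P_0^{(g)}$. Hence $Q_g(y,v,u;0,1,1)=yR_g(y,v,u)$ for a
homogeneous polynomial $R_g$ of degree $4g-4$, and the formula for
$P_0^{(g)}$ follows. The series $\sqrt\delta$ has integer coefficients by
\eqref{eq:nargf}, and thus so does $R_g$. The symmetry of $R_g$ is the
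invariance of $Q_g$ under the exchange of its last two pairs.

Finally take $a=b=1$. Exchanging the first pair and the third gives
$$Q_g(y,v,u;1,1,0)=Q_g(u,v,y;0,1,1)=uR_g(u,v,y),$$
and \eqref{eq:Pj} becomes the formula for $P_*^{(g)}$.
\end{proof}

\begin{remark}
We have $U_u^{[1]}\sqrt\Delta=yvu\,(u-y-v)\Delta^{-5/2}$, and therefore
$$Q_1(y,v,u;a,b,b-a)=b^2y+ab\,(u-y-v)+a^2v.$$
Substituting this into \eqref{eq:Pj} returns the three generating functions
$P_0^{(1)}$, $P_1^{(1)}$, $P_2^{(1)}$ of \cite[Section 6]{CH1}. In
particular $R_1=1$.
\end{remark}

The formula for $P_0^{(g)}$ is the generating function form of the
``genus $g$ conjecture (strong form)'' of \cite[Section 4]{CZ}. In the
notation used there,
\begin{equation}
\label{eq:chi}
R_g(xy,x,1)=\sum_{0\leq s\leq t\leq4g-4}\chi^{(g)}(t,s)\,x^ty^s.
\end{equation}
The symmetry of $R_g$ reads $\chi^{(g)}(t,s)=\chi^{(g)}(4g-4+s-t,s)$, which
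proves the symmetry of the columns observed in~\cite{CZ}.

The polynomials $R_g$ are most easily computed from a differential equation.
Put $Z_0=-\sqrt\Delta/2$ and $Z_g=uvy^2R_g\,\Delta^{1/2-3g}$ for $g\geq1$.
Put also $Z_{-1}=0$.

\begin{proposition}
\label{prop:ode}
For $g\geq0$ we have
$$
\Delta\,\partial_yZ_g-(y-u-v)Z_g=y\,\partial_y\bigl(y\,\partial_y^2Z_{g-1}\bigr).
$$
\end{proposition}
\begin{proof}
Let $J=\sqrt\Delta$, $U=U_v(\eps)U_u(\eps)$ and $L_x=x\partial_x^2$. Then
$UJ=-2\sum_g\eps^{2g}Z_g$ by \eqref{eq:Q}. By \eqref{eq:second} and symmetry
we have $L_uJ=L_vJ=L_yJ$, so \eqref{eq:comm} gives
$$
(u+v)UJ=U\Bigl((u+v)J-\frac{\eps^2}2L_yJ\Bigr)
\quad\mbox{and}\quad
(u-v)UJ=U\bigl((u-v)J\bigr).
$$
Since $J$ is homogeneous of degree one,
$$(L_u-L_v)\bigl((u-v)J\bigr)=2(u\partial_u+v\partial_v)J=2(J-y\partial_yJ).$$
A second use of \eqref{eq:comm} therefore yields
$$(u-v)^2UJ=U\Bigl((u-v)^2J-\frac{\eps^2}2(J-y\partial_yJ)\Bigr).$$
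The operator on the left hand side of the proposition is
\begin{equation}
\label{eq:D}
D=(u-v)^2\partial_y+(u+v)(1-2y\partial_y)+y^2\partial_y-y.
\end{equation}
We have $DJ=0$, and $U$ commutes with $y$ and $\partial_y$. Hence
$$
DUJ=-\frac{\eps^2}2\,U\Bigl(\partial_y(J-y\partial_yJ)+(1-2y\partial_y)L_yJ\Bigr)
=\eps^2\,y\partial_yL_y\,UJ.
$$
Compare the coefficients of $\eps^{2g}$.
\end{proof}

Write $\sigma=u+v$, $\eta=uv$, $d=(u-v)^2$ and $R_g=\sum_jr_jy^j$. For
$g\geq1$, the left hand side of Proposition~\ref{prop:ode} is
$$
\eta\,\Delta^{1/2-3g}\sum_{j\geq0}
\bigl((j+2)d\,r_j+(6g-2-2j)\sigma\,r_{j-1}+(j-6g)\,r_{j-2}\bigr)y^{j+1}.
$$
So the coefficients $r_0,r_1,\ldots$ are determined one after the other from
$R_{g-1}$. Starting from $R_1=1$ we find
$$R_2=d^2+10\sigma d\,y+(9\eta-15d)y^2-4\sigma y^3+8y^4,$$
in agreement with~\cite{CH2}. One more step gives the following.

\begin{corollary}
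The partitions of genus three are counted by Theorem~\ref{thm:main} with
\begin{align*}
R_3={}&d^4+68\sigma d^3y+(246d+1770\eta)d^2y^2+(1540\eta-980d)\sigma d\,y^3\\
&+(245d^2-4550d\eta+450\eta^2)y^4+(1464d-360\eta)\sigma y^5\\
&+(528\eta-1208d)y^6-16\sigma y^7+180y^8.
\end{align*}
\end{corollary}

Expanded as in \eqref{eq:chi}, this is the array $\chi^{(3)}$ conjectured
in~\cite{CZ}.

We turn to the count of partitions regardless of the number of blocks. The
next statement is conjectured in \cite[Section 3]{CZ}.

\begin{theorem}
\label{thm:bell}
For $g\geq1$ we have
$$P_0^{(g)}(x,1)=\frac{x^{2g+2}R_g(x,x,1)}{(1-4x)^{(6g-1)/2}},$$
and the polynomial $R_g(x,x,1)$ has degree exactly $3g-3$.
\end{theorem}
\begin{proof}
Only the degree needs proof. By homogeneity, we must show that $R_g(1,1,u)$
vanishes to order exactly $g-1$ at $u=0$. For $y=v=1$ we have
$\Delta=u(u-4)$. Our claim is thus that the expansion of $Z_g$ at $u=0$
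begins with a nonzero multiple of $u^{1/2-2g}$.

For $y=1$ and $v=1+w$ we have $\Delta=u(u-4)+w^2-2uw$. Hence the coefficient
of $w^m$ in $\sqrt\Delta$ involves only exponents of $u$ that are at least
$(1-m)/2$. The operator $U_v^{[h]}$ has order $3h$, and $U_u^{[g-h]}$ lowers
exponents by $2(g-h)$. So at $y=v=1$ all exponents of $u$ in
$U_u^{[g-h]}U_v^{[h]}\sqrt\Delta$ are at least $1/2-2g+h/2$.

Only $h=0$ can therefore contribute to $u^{1/2-2g}$. By \eqref{eq:power}
with $\gamma=1/2$, its contribution is a nonzero multiple of
$$[t^{2g}]\sqrt{(t/2)\coth(t/2)}.$$
Substitute $t=2\mathrm i\theta$. Then $(t/2)\coth(t/2)=\theta\cot\theta$,
and the coefficients of $\theta^2,\theta^4,\ldots$ in this series are all
negative. The same is then true of its square root, because all nonconstant
coefficients of $\sqrt{1-w}$ are negative. In particular none of them
vanishes.
\end{proof}

Theorem~\ref{thm:main} also turns known facts on permutations into facts on
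partitions. Here is an example. By a theorem of Zagier~\cite{Zagier} (see
also~\cite{Stanley}), if $n-k$ is even, then the number of
$\alpha\in\Sym n$ with $z(\alpha)=k$ and $z(\bar\alpha)=1$ is
$|s(n+1,k)|/\binom{n+1}2$.

\begin{corollary}
\label{cor:last}
The last row of the array $\chi^{(g)}$ is given by
$$
\sum_{i=0}^{4g-4}\chi^{(g)}(4g-4,i)\,y^i
=(y-1)^{6g-1}\sum_{k\geq1}
\frac{2\,|s(k+2g+1,k)|}{(k+2g)(k+2g+1)}\,y^{-k-2g-2}.
$$
\end{corollary}
\begin{proof}
The left hand side is $R_g(y,1,0)=R_g(y,0,1)$. For $a=b=1$, the part of
genus $g$ of $\sum_nF_nu^{-n}$ is $yvu^2R_g(u,v,y)\Delta^{1/2-3g}$. Taking
the coefficient of $v$ gives
$$
\frac{yu^2R_g(u,0,y)}{(u-y)^{6g-1}}
=\sum_{k\geq1}p_*^{(g)}(k+2g,k)\,y^ku^{-k-2g}.
$$
Apply Zagier's theorem, set $y=1$, and rename $u$ as $y$.
\end{proof}

This is the formula for the last row conjectured in \cite[Section 4]{CZ}. It
is written there with a factor $(1-y)^{2g-2}$ taken out, which is possible
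because the fraction in our sum is a polynomial in $k$ of degree $4g$.

\section{Formulas for the coefficients}
\label{sec:coef}

Let $A(n,m,i)$ be the number of ways to arrange $\{1,\ldots,n\}$ into an
unordered family of $m$ nonempty lists having $i$ descents in total. By the
exponential formula,
$$\frac{E(t)^m}{m!}=\sum_{n,i}A(n,m,i)\,a^ib^{n-m-i}\frac{t^n}{n!}.$$
In particular $A(n,m,0)=S(n,m)$.

\begin{theorem}
\label{thm:explicit}
Let $g\geq0$ and $k\geq1$, and assume that $f=n+1-k-2g$ is positive. The
number of genus $g$ partitions of $\{1,\ldots,n\}$ with $k$ blocks is
$$
p_0^{(g)}(n,k)=\sum_{m=n-2g}^nS(n,m)\Nar(m,k)\,s(m+1-k,f).
$$
More generally, for $0\leq j\leq2g$ we have
$$
p_j^{(g)}(n,k)=\sum_{r=0}^j\sum_{q=0}^{2g-j}
A(n,m,j-r)\Nar(m,k+r)\,s(k+r,k)\,s(f+q,f),
$$
where $m=n-2g+r+q$. If $f\leq0$, all these numbers are zero.
\end{theorem}
\begin{proof}
By \eqref{eq:nar}, Theorem~\ref{thm:egf} states that
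\begin{equation}
\label{eq:Fn}
F_n=\sum_{m,i,l}A(n,m,i)\,a^ib^{n-m-i}\Nar(m,l)\,(y|a)_l\,(v|b)_{m+1-l}.
\end{equation}
The coefficient of $y^k$ in $(y|a)_{k+r}$ is $s(k+r,k)a^r$, and the
coefficient of $v^f$ in $(v|b)_{f+q}$ is $s(f+q,f)b^q$. Now
\eqref{eq:coef} gives the second formula, and the first is its case $j=0$.
The last statement holds because $f=z(\bar\alpha)$.
\end{proof}

For example,
$$p_0^{(2)}(7,3)=301-2100+5600-6300+2520=21.$$
For three blocks the sum has a product form, conjectured
in~\cite[Section 4]{CZ}.

\begin{corollary}
We have
$\displaystyle p_0^{(g)}(n,3)=\frac{4^{g+1}-1}3\cdot\frac{n-g-1}{g+2}\binom n{2g+3}$.
\end{corollary}
\begin{proof}
Write $(v)_m=(v|1)_m$ and let $\mathsf d$ be the forward difference operator
in $v$. Then $\sum_mS(n,m)(m)_r(v)_{m-r}=\mathsf d^rv^n$. Moreover,
$$
\Nar(m,3)(v)_{m-2}
=\frac v{12}\bigl(2(m)_3(v-1)_{m-3}+(v-1)(m)_4(v-2)_{m-4}\bigr).
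$$
By \eqref{eq:Fn}, the number $p_0^{(g)}(n,3)$ is thus the coefficient of
$v^{n-2-2g}$ in
$$
\frac v{12}\bigl(2\,\mathsf d^3(v-1)^n+(v-1)\,\mathsf d^4(v-2)^n\bigr).
$$
By the binomial theorem this coefficient is
$\frac{4^{g+1}-1}3\bigl(2\binom n{2g+4}+\binom n{2g+3}\bigr)$, which
simplifies to the stated value.
\end{proof}

\begin{remark}
Let $m=3g-1$. By \cite[Section 7]{CH1}, following I.~Gessel~\cite{Gessel},
the coefficient of $x^{n-m}y^k$ in $\delta^{-(2m+1)/2}$ is
$$\gamma(n,k)=\binom{n+m}m\binom nk\binom n{k+m}\Big/\binom{2m}m$$
for $0\leq k\leq n-m$. We put $\gamma(n,k)=0$ outside this range.
Theorem~\ref{thm:main} then gives
$$
p_0^{(g)}(n,k)=\sum_{0\leq s\leq t\leq4g-4}
\chi^{(g)}(t,s)\,\gamma(n-t+g-3,\,k-s-2),
$$
which is the strong conjecture of~\cite{CZ} in the form in which it was
stated. For $g=1$ it is Yip's formula
$\frac16\binom n2\binom{n-2}k\binom{n-2}{k-2}$.
\end{remark}

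The whole table of partition numbers is also generated by a linear
recurrence of Harer--Zagier type.

\begin{theorem}
\label{thm:rec}
For $n\geq3$, $k\geq1$ and $g\geq0$ we have
\begin{align*}
&k\bigl(p_0^{(g)}(n,k)-2p_0^{(g)}(n-1,k)+p_0^{(g)}(n-2,k)\bigr)\\
&\qquad=(2k-3)\bigl(p_0^{(g)}(n-1,k-1)+p_0^{(g)}(n-2,k-1)\bigr)\\
&\qquad\quad-(k-3)\,p_0^{(g)}(n-2,k-2)+k(k-1)^2\,p_0^{(g-1)}(n-2,k).
\end{align*}
Terms with negative genus or with a nonpositive number of blocks are zero.
\end{theorem}
\begin{proof}
For $v=1$ and $n\geq1$, the coefficient of $y^ku^{-n}$ in $Z_g$ is
$p_0^{(g)}(n,k)$. Take the coefficient of $y^{k-1}u^{-(n-2)}$ in
Proposition~\ref{prop:ode}, using \eqref{eq:D}.
\end{proof}

Under the exchange of $u$ and $y$, Proposition~\ref{prop:ode} corresponds to
the known recurrence for permutations~\cite{Adrianov,HT}.

Our last result shows that the back points of a large random permutation of
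genus $g$ follow a binomial law. In particular, such a permutation is a
partition with probability tending to $4^{-g}$. It also shows that the
exponent $(6g-1)/2$ in our generating functions cannot be lowered.

\begin{corollary}
For fixed $g\geq1$ and $0\leq j\leq2g$, as $n\to\infty$,
$$
\sum_kp_j^{(g)}(n,k)\sim\binom{2g}j\frac{4^n\,n^{3g-3/2}}{\sqrt\pi\;g!\;192^g}.
$$
\end{corollary}
\begin{proof}
Evaluate the numerator $K=yvu\,Q_g$ of \eqref{eq:Q} at $(y,v,u)=(1,1,4)$,
where $\Delta=0$. Only the terms in which $3g$ differentiations all fall on
the power of $\Delta$ contribute. At this point
$$
a^2y(\partial_y\Delta)^3+b^2v(\partial_v\Delta)^3+(b-a)^2u(\partial_u\Delta)^3
=-256(a+b)^2.
$$
The terms of highest order of the operators $U^{[h]}$ therefore give
$$
K=-\frac12\prod_{r=0}^{3g-1}\Bigl(\frac12-r\Bigr)\cdot
\frac{(-256(a+b)^2)^g}{12^g\,g!}
=\frac{\Gamma(3g-\frac12)}{4\sqrt\pi\,g!}\Bigl(\frac{64}3\Bigr)^g(a+b)^{2g}.
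$$
For $y=1$, the right hand side of \eqref{eq:Pj} is a polynomial in $x$
divided by $(1-4x)^{3g-1/2}$, and this polynomial takes the value
$4^{1-6g}K$ at $x=1/4$. The statement follows from
$$[x^n](1-4x)^{1/2-3g}\sim\frac{4^nn^{3g-3/2}}{\Gamma(3g-\frac12)}.$$
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

Our proofs are algebraic, whereas the proof in~\cite{CH1} rests on a
combinatorial model. For $a=0$ and $b=1$, equation \eqref{eq:Fn} says the
following. Consider the partitions $\alpha$ of $n$ elements into $k$ blocks,
together with a grouping of the cycles of $\bar\alpha$ into $j$ unlabeled
nonempty classes. The number of such pairs is
$$S(n,k+j-1)\Nar(k+j-1,k).$$
We do not know a bijection that explains this product. The coefficients of
$U_y(2)y^i$ count permutations all of whose cycles have odd length, and for
$a=b=1$ our Theorem~\ref{thm:op} is a form of the count by decorated trees
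due to Chapuy, V.~F\'eray and \'E.~Fusy~\cite{CFF}. Their bijection seems a
natural place to start.

The exchange of variables in Theorem~\ref{thm:main} is a statement about
algebraic functions. It relates the expansions of one function in two
different regions, and it becomes a shift of indices only when $R_g$ is
constant. A combinatorial meaning of the coefficients of $R_g$ might explain
it.

Finally, we have not counted partitions of genus $g$ with prescribed block
sizes. This finer problem is solved for $g\leq2$ in~\cite{Zuber}, and for
permutations of every genus in~\cite{GS,Hock}. If a cycle is weighted
according to its length, the sum in Lemma~\ref{lem:wick} is no longer
expressed through Casimir elements, and our method does not apply. For
$g\geq3$ this refinement remains open.

\end{document}
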